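# A Residue Proof of the Integral Formulas for the Multi-Particle Quantum Painlevé Equations II–VI

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mobasheramini and Bertola showed that certain $\beta$-integrals solve multi-particle versions of the quantum Painlevé equations II–VI. Their proof consists of five separate computations, two of which need an auxiliary identity. We obtain all five cases by summing the residues of one rational function of one variable. For Painlevé VI the argument also removes the constraints on the parameters. We then deduce the corresponding solutions for the quantized Calogero–Painlevé Hamiltonians.

## 1 Introduction

The Painlevé equations are Hamiltonian systems for one particle in a time-dependent potential. K. Takasaki [11] extended them to $N$ particles with an interaction of Calogero type. M. Bertola, M. Cafasso and V. Rubtsov [1] realized these systems as reductions of isomonodromic matrix equations.

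On the quantum side, H. Nagoya [8] solved the one-particle Schrödinger equations of types II–VI by $m$-fold integrals over variables $u_1,\dots,u_m$. In [7], F. Mobasheramini and M. Bertola quantize the systems of [1] and extend Nagoya's integrals to $N$ particles $z_1,\dots,z_N$. Their main result, [7, Theorem 3.1], gives the equations satisfied by the extended integrals. A gauge transformation then relates these equations to the quantized systems [7, Theorem 3.4].

In this article we give a short proof of the main result. Put $B(x)=\prod_i(x-u_i)$. We consider
$$
f(x)=\hbar\,v(x)\frac{B''(x)}{B(x)}+w(x)\frac{B'(x)}{B(x)},
$$
where $v$ and $w$ are explicit rational functions with poles at the $z_\rho$. The residues at the $z_\rho$ produce the differential part of the Hamiltonian. Those at the $u_i$ produce the time derivative and a divergence, and the residue at infinity produces the potential. The Schrödinger equation says that these residues add up to zero.

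We also carry out the gauge transformation for all five cases at once. A few formulas of [7] need correction, and we indicate each one where it occurs.

Section 2 records the quantized Hamiltonians, Section 3 states the results, and Section 4 compares the method with earlier ones. The main theorem is proved in Appendix A, using no result of [7] or [8].

## 2 The quantized Hamiltonians in radial form

Fix integers $N,m\ge1$ and a complex number $\hbar\neq0$. Greek indices run from $1$ to $N$, Latin indices run from $1$ to $m$, and a prime denotes $\partial/\partial x$. We write $\partial_\rho=\partial/\partial z_\rho$ and
$$
s=\sum_\rho z_\rho,\qquad L_\rho=\sum_{\nu\ne\rho}\frac1{z_\rho-z_\nu},\qquad Q_\rho=\sum_{\nu\ne\rho}\frac1{(z_\rho-z_\nu)^2},\qquad \Delta(\vec z)=\prod_{\rho<\nu}(z_\rho-z_\nu).
$$
For a polynomial $\sigma$, the interaction terms of [7] can be written as
$$
\sum_{\rho\ne\nu}\frac{\sigma(z_\rho)\partial_\rho-\sigma(z_\nu)\partial_\nu}{z_\rho-z_\nu}=2\sum_\rho\sigma(z_\rho)L_\rho\partial_\rho .\tag{2.1}
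$$
The radial Hamiltonians of [7, Section 2] then share the form
$$
\delta\,\widetilde H_J=\sum_\rho\Big[\hbar^2\sigma(z_\rho)\big(\partial_\rho^2+2L_\rho\partial_\rho-\kappa(\kappa+1)Q_\rho\big)+\hbar\,\widetilde\tau(z_\rho)\partial_\rho\Big]+\lambda s+\mu(t),\tag{2.2}
$$
with the data of Table 1. The scalar $\mu(t)$ only affects the normalization of the wave function, so we leave it arbitrary.

**Table 1.** The operators (2.2). In the last row $\theta=\theta_0+\theta_1+\theta_t$.

| $J$ | $\delta$ | $\sigma$ | $\widetilde\tau$ | $\lambda$ |
|---|---|---|---|---|
| II | $1$ | $\frac12$ | $-x^2-\frac t2$ | $\frac12-\theta-\hbar N$ |
| III | $t$ | $x^2$ | $-x^2+(2\hbar-\theta_0+\theta_1)x-t$ | $-\hbar N-\theta_1$ |
| IV | $1$ | $x$ | $-x^2-tx+\theta_0+\hbar$ | $-\hbar N-\theta_0-\theta_1$ |
| V | $t$ | $x(x-1)$ | $tx^2+(2\hbar+\theta_0-\theta_2-t)x+\theta_2-\hbar$ | $t(\hbar N+\theta_0+\theta_1)$ |
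| VI | $t(t-1)$ | $x(x-1)(x-t)$ | $\sigma\cdot\big(\frac{\hbar-\theta_0}{x}+\frac{\hbar-\theta_1}{x-1}+\frac{\hbar-\theta_t}{x-t}\big)$ | $\frac{(\theta-2N\hbar)^2-k^2}{4}+(N-1)\hbar^2\kappa(\kappa+1)$ |

**Remark 2.1.** Row II is the operator called $\hat H_{\rm II}$ in [7]. In row III we have changed $t$ to $-t$ to match the weight used below; this preserves $t\partial_t$.

In row VI the coefficient of $x$ in $\widetilde\tau$ contains $-2\hbar(1+t)$, where [7] prints $-\hbar(1+t)$. The factor $2$ is already required at $N=1$. In that case the terms of their matrix Hamiltonian that are quadratic in $\mathbf p$ reorder to $\sigma(\mathbf q)\mathbf p^2+\hbar\sigma'(\mathbf q)\mathbf p$ plus a function of $\mathbf q$.

## 3 Multi-particle quantum Painlevé equations

Keep $\delta$ and $\sigma$ from Table 1, and define
$$
\delta\,H_J=\hbar\sum_\rho\Big[\hbar\,\sigma(z_\rho)\partial_\rho^2+\big(2\sigma(z_\rho)L_\rho+\tau(z_\rho)\big)\partial_\rho\Big]+\hbar m\,U,\tag{3.1}
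$$
with $\tau$ and $U$ as in Table 2. The table also lists the master functions $\Theta$.

**Table 2.** Here $a,b,c,d\in\mathbb C$ and $n=N-1+\hbar(m-1)$.

| $J$ | $\Theta(x)$ | $\tau$ | $U$ |
|---|---|---|---|
| II | $e^{-tx-2x^3/3}$ | $-x^2-\frac t2$ | $s$ |
| III | $x^{-b-1}e^{t/x-x}$ | $-x^2-(b+N-1)x-t$ | $s$ |
| IV | $x^{-b-1}e^{-tx-x^2/2}$ | $-x^2-tx-b$ | $s+Nt$ |
| V | $x^{-b-1}(1-x)^{-c-1}e^{tx}$ | $tx^2-(b+c+t)x+b$ | $N(b+c+t-n)-ts$ |
| VI | $x^{-a-b-1}(1-x)^{-c-1}(t-x)^{-d}$ | $-\sigma\cdot\big(\frac{a+b}{x}+\frac{c}{x-1}+\frac{d+N-1}{x-t}\big)$ | $(a+b+c+d-n)(s-Nt)$ |

By (2.1), rows II–V are exactly the Hamiltonians of [7, Theorem 3.1]. For VI, that paper assumes $a=m\hbar$ and $b+c+d=(m-1)\hbar$. Under these conditions $U=(\hbar m+1-N)(s-Nt)$, and we recover its operator. We impose neither condition.

### 3.1 Integral representations of the wave functions

Let $t$ range over a small disc on which $\delta\ne0$, and set
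$$
W=\Delta(\vec u)^{2\hbar}\prod_i\Theta(u_i),\qquad F=W\prod_{\rho,i}(z_\rho-u_i),\qquad \Phi(\vec z;t)=\int_\Gamma F\,\mathrm du_1\cdots\mathrm du_m .\tag{3.2}
$$
We call $\Gamma=\gamma_1\times\dots\times\gamma_m$ *admissible* under the following conditions.

- Each $\gamma_i$ is a piecewise smooth path avoiding the zeros of $\sigma$. It is either closed or has straight end pieces tending to zeros of $\sigma$ or to $\infty$. In case VI, an end piece at $x=t$ is translated with $t$.
- The function $W$ has a single-valued branch on $\Gamma$. Unless $2\hbar\in\mathbb N$, distinct contours meet at most at their ends.
- For every polynomial $P(\vec u)$, the integral $\int_\Gamma PW$ converges absolutely and locally uniformly in $t$.

These are the contours of [7], with the requirements for convergence and for integration by parts written out.

**Theorem 3.1.** *For $J={\rm II},\dots,{\rm VI}$ and every admissible $\Gamma$, the integral (3.2) satisfies*
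$$
N\hbar\,\partial_t\Phi=H_J\Phi .\tag{3.3}
$$
*The same holds when $\Gamma$ is any compact twisted cycle for $W$.*

The proof is in Appendix A.

**Remark 3.2.** The statement of [7, Theorem 3.1] does not display the multi-variable Schrödinger equation. The equation derived in [7, Sections A.1–A.4] is (3.3), including the factor $N$. In [7, Section A.5] this factor is missing. It cannot be omitted: for $N>1$, by (3.3), the equation without it would force $\partial_t\Phi=0$.

**Passage to the radial Hamiltonians.** As in [7], the two families of operators are related by a power of $\Delta=\Delta(\vec z)$. We write $\sigma_j$, $\tau_j$, $\widetilde\tau_j$ for the coefficients of $x^j$ in these polynomials.

**Lemma 3.3.** *Let $R=\frac1\hbar-1$, and let $\kappa=\frac1\hbar-1$ or $\kappa=-\frac1\hbar$. Then*
$$
\Delta^{-R}\,\delta\widetilde H_J\,\Delta^R=\hbar\sum_\rho\Big[\hbar\,\sigma(z_\rho)\partial_\rho^2+\big(2\sigma(z_\rho)L_\rho+\widetilde\tau(z_\rho)\big)\partial_\rho\Big]+\lambda_*s+\mu_*,
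$$
*where*
$$
\begin{aligned}
\lambda_*&=\lambda+(1-\hbar)(N-1)\big(\widetilde\tau_2+(1+\hbar)(N-2)\sigma_3\big),\\
\mu_*&=\mu+(1-\hbar)\tbinom N2\widetilde\tau_1+2(1-\hbar^2)\tbinom N3\sigma_2 .
\end{aligned}
$$

*Proof.* Conjugation replaces $\partial_\rho$ by $\partial_\rho+RL_\rho$. We have $\partial_\rho L_\rho=-Q_\rho$ and $\kappa(\kappa+1)=R(R+1)$. Hence the operator multiplying $\hbar^2\sigma(z_\rho)$ in (2.2) becomes
$$
\partial_\rho^2+\tfrac2\hbar L_\rho\partial_\rho+\big(\hbar^{-2}-1\big)\big(L_\rho^2-Q_\rho\big).
$$
The terms containing $\widetilde\tau$ contribute an additional $(1-\hbar)\sum_\rho\widetilde\tau(z_\rho)L_\rho$. Grouping by pairs and triples gives divided differences:
$$
\begin{aligned}
\sum_\rho\widetilde\tau(z_\rho)L_\rho&=\sum_{\rho<\nu}\widetilde\tau[z_\rho,z_\nu]=\tbinom N2\widetilde\tau_1+(N-1)\widetilde\tau_2\,s,\\
\sum_\rho\sigma(z_\rho)\big(L_\rho^2-Q_\rho\big)&=2\sum_{\rho<\nu<\omega}\sigma[z_\rho,z_\nu,z_\omega]=2\tbinom N3\sigma_2+(N-1)(N-2)\sigma_3\,s .
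\end{aligned}
$$
Substitution yields $\lambda_*$ and $\mu_*$. ∎

**Table 3.** Matching of the parameters, with $r=N-1+\hbar(m+1)$.

| $J$ | Parameters of $\widetilde H_J$ |
|---|---|
| II | $\theta=\frac12-r$ |
| III | $\theta_0=b+\hbar(1-m),\quad\theta_1=-r$ |
| IV | $\theta_0=-b-\hbar,\quad\theta_1=-r-\theta_0$ |
| V | $\theta_0=-c-\hbar,\quad\theta_1=-r-\theta_0,\quad\theta_2=b+\hbar$ |
| VI | $\theta_0=a+b+\hbar,\quad\theta_1=c+\hbar,\quad\theta_t=d+N-1+\hbar,\quad k=\pm(\theta-2r)$ |

**Theorem 3.4.** *Take $\kappa$ as in Lemma 3.3 and the parameters of Table 3, and put $h(t)=(\mu_*-\hbar m\,U|_{s=0})/\delta$. Then*
$$
\Psi=\exp\Big(\frac1{N\hbar}\int^t h\Big)\,\Delta(\vec z)^{\frac1\hbar-1}\,\Phi(\vec z;t)
$$
*satisfies $N\hbar\,\partial_t\Psi=\widetilde H_J\Psi$.*

*Proof.* Table 3 makes $\widetilde\tau=\tau$. In rows II–V it gives $\lambda=\tau_2(\hbar N-r)$, and hence $\lambda_*=-\hbar m\tau_2$.

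In row VI put $g=(N-1)(1-\hbar)$ and $y=\theta-r-N\hbar$. Then $\lambda=(g+\hbar m)y+g$ and $\tau_2=3\hbar-\theta$, so that
$$
\lambda_*=(g+\hbar m)y-g(y+\hbar m)=\hbar m(y-g)=\hbar m(a+b+c+d-n).
$$
In every row, $\lambda_*$ is therefore the coefficient of $s$ in $\hbar mU$. Thus $\Delta^{-R}\widetilde H_J\Delta^R=H_J+h$, and Theorem 3.1 applies. ∎

This is [7, Theorem 3.4] with the scalar normalizing factor supplied. Table 3 agrees with [7, Table 1] except for $\theta$ in row II and $k$ in row VI. These two printed entries agree with ours when $\hbar=1$ or $N=1$. In general the coefficient of $s$ forces the values given here.

## 4 Conclusions

Differential equations for integrals such as (3.2) have mainly been obtained in two ways.

The first is to write down several integration-by-parts identities, expand in partial fractions, and eliminate the unwanted averages. J. Kaneko [4] does this for the Jacobi weight. See also P. Desrosiers and D.-Z. Liu [2], and the review of I. Rumanov [9] for more general weights. The proof in [7] is of this kind. For III and VI it needs second identities, obtained from the vector fields $x\partial_x$ and $x(1-x)\partial_x$; the latter also appears in [8]. Our polynomial $\eta$ below is taken from these vector fields.

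The second way uses kernel function identities. M. Hallnäs and E. Langmann [3] describe Calogero–Sutherland operators by two polynomials, as we do, in the range $\deg\sigma\le2$, $\deg\tau\le1$. They prove their identities by collecting one-, two- and three-body terms, a standard device that we used in Lemma 3.3. E. Langmann and K. Takemura [6] prove elliptic identities containing a time derivative. Among kernel identities, their Corollary 3.3 is the closest that we know to the case VI of (A.3) below.

Our tools are classical. The formula for $B''/B'$ at a zero of $B$ goes back to Stieltjes (see [10, Section 6.7]). Partial fraction expansions in an auxiliary variable are a known source of kernel identities for difference operators [5].

The contribution here is the choice (A.1), which puts the Hamiltonian, the time derivative and both vector fields into one function. The resulting identity holds before integration. No multiple sums have to be rearranged and no averages have to be eliminated. The five equations differ only in the one-variable data of Table 4.

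## A Proof of Theorem 3.1

### A.1 The residue identity

Put $A(x)=\prod_\rho(x-z_\rho)$ and $B(x)=\prod_i(x-u_i)$. With $\eta$ from Table 4, define
$$
v=\sigma\frac{A'}{A}-N\eta,\qquad w=\frac{(vA\Theta)'}{A\Theta}-N\delta\,\partial_t\log\Theta,\qquad f=\hbar\,v\frac{B''}{B}+w\frac{B'}{B}.\tag{A.1}
$$

**Table 4.** The one-variable data. The last two columns are computed below.

| $J$ | $\eta$ | $\Theta'/\Theta$ | $\delta\,\partial_t\log\Theta$ | $v$ as $x\to\infty$ | $w(\infty)$ |
|---|---|---|---|---|---|
| II | $0$ | $-2x^2-t$ | $-x$ | $\frac N{2x}+\frac s{2x^2}+O(x^{-3})$ | $-s$ |
| III | $x$ | $-1-\frac{b+1}x-\frac t{x^2}$ | $\frac tx$ | $s+O(x^{-1})$ | $-s$ |
| IV | $0$ | $-x-t-\frac{b+1}x$ | $-x$ | $N+\frac sx+O(x^{-2})$ | $-s-Nt$ |
| V | $0$ | $t-\frac{b+1}x-\frac{c+1}{x-1}$ | $tx$ | $Nx+s-N+O(x^{-1})$ | $N(N-1-b-c)+t(s-N)$ |
| VI | $x(x-1)$ | $-\frac{a+b+1}x-\frac{c+1}{x-1}-\frac d{x-t}$ | $\frac{t(t-1)d}{x-t}$ | $(s-Nt)x+O(1)$ | $(s-Nt)(N-1-a-b-c-d)$ |

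In each row, the polynomial $\tau$ of Table 2 equals $\sigma'+\sigma\Theta'/\Theta-N\eta$. Differentiating $vA\Theta=\sigma\Theta A'-N\eta\Theta A$ therefore gives
$$
w=\frac{\sigma A''+\tau A'}{A}-N\Big(\eta'+\eta\frac{\Theta'}{\Theta}+\delta\,\partial_t\log\Theta\Big).\tag{A.2}
$$
The expression in parentheses is a polynomial in $x$. This is clear when $\eta=0$. Otherwise its only possible pole, at $0$ for III and at $t$ for VI, cancels between the last two terms. This cancellation is the purpose of $\eta$.

Take the points $z_\rho$, $u_i$ distinct and away from the zeros of $\sigma$. By (A.1) and (A.2), $f$ is rational, has at most simple poles at these points, and has no other finite poles. We shall use
$$
\frac{A''(z_\rho)}{A'(z_\rho)}=2L_\rho,\qquad \hbar\frac{B''(u_i)}{B'(u_i)}=\sum_{j\ne i}\frac{2\hbar}{u_i-u_j}=\partial_{u_i}\log\Delta(\vec u)^{2\hbar}.
$$

**Residues at the $z_\rho$.** The residue of $v$ is $\sigma(z_\rho)$, and by (A.2) that of $w$ is $2\sigma(z_\rho)L_\rho+\tau(z_\rho)$. Since $F=W\prod_\rho B(z_\rho)$, the values of $B'/B$ and $B''/B$ at $z_\rho$ are $\partial_\rho F/F$ and $\partial_\rho^2F/F$. Comparing with (3.1),
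$$
\sum_\rho\operatorname*{Res}_{x=z_\rho}f=\frac{\delta\,H_JF}{\hbar F}-mU .
$$

**Residues at the $u_i$.** The residue at $u_i$ is $\hbar\,v(u_i)B''(u_i)/B'(u_i)+w(u_i)$. As a function of $u_i$, the integrand $F$ is a constant multiple of $\Delta(\vec u)^{2\hbar}A(u_i)\Theta(u_i)$. Also $\partial_tF/F=\sum_i\partial_t\log\Theta(u_i)$. The definition of $w$ in (A.1) and the product rule give
$$
\sum_i\operatorname*{Res}_{x=u_i}f=\frac1F\sum_i\partial_{u_i}\big(v(u_i)F\big)-N\delta\,\frac{\partial_tF}{F}.
$$

**Behaviour at infinity.** The expansion $A'/A=N/x+s/x^2+O(x^{-3})$ gives the column for $v$ in Table 4. Inserting it into
$$
w=v'+v\Big(\frac{A'}A+\frac{\Theta'}\Theta\Big)-N\delta\,\partial_t\log\Theta
$$
gives the last column; the terms linear in $x$ cancel in rows II, IV and V. Now $xB'/B\to m$ and $x^2B''/B\to m(m-1)$. Comparing Table 4 with Table 2,
$$
\lim_{x\to\infty}xf(x)=m\Big(\hbar(m-1)\lim_{x\to\infty}\frac vx+w(\infty)\Big)=-mU .
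$$

This limit is the sum of the finite residues of $f$. The terms $-mU$ cancel, and we obtain
$$
\boxed{\ \delta\,\big(N\hbar\,\partial_t-H_J\big)F=\hbar\sum_i\partial_{u_i}\big(v(u_i)F\big).\ }\tag{A.3}
$$
Since $vA$ is a polynomial, $v(u_i)F$ is a polynomial in $\vec u$ times $W$. Thus (A.3) extends by continuity to every $\vec u$ at which $W$ is holomorphic.

### A.2 Integration over the contours

On a compact twisted cycle the right side of (A.3) integrates to zero by Stokes' theorem, which proves (3.3). It remains to check that the ends of admissible contours contribute nothing.

Cut each finite end at distance $\varepsilon$ from its endpoint, and each infinite end at length $1/\varepsilon$. Let $\Phi_\varepsilon$ be the truncated integral. By (A.3),
$$
E(\varepsilon):=\delta\,(N\hbar\,\partial_t-H_J)\Phi_\varepsilon
$$
is a sum of integrals of $\pm\hbar\,v(u_i)F$ over the faces created by the cuts. On a face moving with $t$, the Leibniz rule replaces $v$ by $v+N\delta$.

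The polynomial $vA=\sigma A'-N\eta A$ vanishes at every fixed zero of $\sigma$. In case VI, $(v+N\delta)A$ vanishes at $x=t$, because $\eta(t)=\delta$. Hence on each face the integrand is bounded in modulus by $|PW|$ for a fixed polynomial $P$, with an extra factor $\varepsilon$ at finite ends. Absolute convergence and Fubini's theorem give
$$
\int_0^{\varepsilon_0}|E(\varepsilon)|\,\frac{\mathrm d\varepsilon}{\varepsilon}<\infty
$$
for small $\varepsilon_0$. Therefore $E(\varepsilon)\to0$ along some sequence $\varepsilon\to0$.

Finally, the holomorphic functions $\Phi_\varepsilon$ converge locally uniformly to $\Phi$, so their derivatives converge as well. Hence $\delta\,(N\hbar\,\partial_t-H_J)\Phi=0$. ∎
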